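\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[letterpaper,textwidth=6.35in,textheight=9.25in,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{2n+1}}
\newcommand{\Dn}{\mathcal D_n}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lzero}{\mathcal L_0}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\mean}[1]{\langle #1\rangle_{\sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
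\newcommand{\dd}{\,d\sigma}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Aut}{Aut}
\title[A short proof of the centered CR Moser--Onofri inequality]
{A short proof of the sharp Moser--Onofri inequality on the CR sphere
under zero-moment constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper, we give a direct proof of the sharp Moser--Onofri inequality
on the CR sphere under zero-moment constraints, which was obtained by Chen
and Lu and by Li and Sun through variational methods. We dilate the given
function toward the center of the ball and adjust its linear part at each
radius so that the first moment stays zero. A Bessel-type inequality in the
Hardy space shows that the deficit is strictly monotone along this path.
This gives the endpoint inequality and its equality cases together. No
subcritical inequality, existence of extremals, regularity theory, or
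conformal invariance is needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The sharp Moser--Onofri inequalities}
The aim of this paper is to prove by elementary means that the coefficient in
the Moser--Onofri inequality on the CR sphere can be halved when the
exponential density has zero first moment. We first recall the unconstrained
inequality and the earlier results.

Let $n\geq1$ and $N=n+1$, and let $\sigma$ be the rotation-invariant
probability measure on $\Sph\subset\C^N$. All integrals are taken over $\Sph$.
For $F$ in the space $\Dn$ of real CR-pluriharmonic functions of finite energy,
put
\[
\mean F=\int F\dd,\qquad Z(F)=\int e^F\dd,\qquad
\J_\alpha(F)=\frac{\alpha}{2(n+1)!}\E(F)+\mean F-\log Z(F).
\]
The energy $\E$ is the quadratic form of the conditional intertwinor $A'_Q$.
Both $\E$ and $\Dn$ are written out in Subsection~\ref{sec:energy}. We denote
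by $J_\tau$ the Jacobian of a CR automorphism $\tau\in\Aut(\Sph)$ with respect
to $\sigma$, and we set
\[
F^\tau=F\circ\tau+\log J_\tau,\qquad
\mathcal M=\{c+\log J_\tau:c\in\R,\ \tau\in\Aut(\Sph)\}.
\]
The CR counterpart of the inequalities of Onofri \cite{Onofri} and Beckner
\cite{Beckner} is due to Branson, Fontana, and Morpurgo
\cite[Theorem~3.1]{BFM}.

\begin{theoremA}
If $F\in\Dn$, then $\J_1(F)\geq0$, with equality exactly when
$F\in\mathcal M$. Moreover, $F^\tau\in\Dn$ and $\J_1(F^\tau)=\J_1(F)$ for all
$\tau\in\Aut(\Sph)$.
\end{theoremA}

Following Aubin \cite{Aubin}, one expects a better coefficient on the class of
centered functions
\[
\Lzero=\Bigl\{F\in\Dn:\int\zeta e^F\dd=0\ \text{in }\C^N\Bigr\}.
\]
On the circle, the sharp improvement was found by Osgood, Phillips, and Sarnak
\cite{OPS} and extended to higher moments by Widom \cite{Widom}. On Euclidean
spheres it is the Chang--Yang conjecture, proved by Gui and Moradifam \cite{GM}
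in dimension two and by Gui, Li, Wei, and Ye \cite{GLWY} in higher dimensions.
On the CR sphere, Chen and Lu \cite[Theorem~1.1]{ChenLu} and, independently,
Li and Sun \cite{LiSun} proved the following result.

\begin{theorem}\label{thm:main}
For all $n\geq1$ and $F\in\Lzero$,
\begin{equation}\label{eq:main}
\log Z(F)-\mean F\leq\frac1{4(n+1)!}\E(F).
\end{equation}
The constant functions are precisely the equality cases, and the coefficient
$1/(4(n+1)!)$ cannot be lowered.
\end{theorem}

Both earlier proofs are variational. Chen and Lu prove a subcritical inequality
by localization, construct minimizers, show that they are smooth, and remove a
Lagrange multiplier by conformal variations. They then classify the solutions
of the Euler--Lagrange equation by a Hardy-space estimate. Li and Sun carry out
a subcritical minimization and a rigidity argument for the dual entropy
functional. They also treat higher holomorphic moments and show that the energy
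in the constrained degrees can be omitted. Our contribution is a proof of
Theorem~\ref{thm:main} that dispenses with the infinite-dimensional variational
problem. It also gives the refined function inequality of Li and Sun; see
\eqref{eq:refined} and Remark~\ref{rem:higher}.

For completeness, we include the application to stability given in
\cite[Theorem~1.3]{ChenLu}.

\begin{theorem}\label{thm:stability}
For all $n\geq1$ and $F\in\Dn$,
\[
\J_1(F)\geq\frac1{4(n+1)!}\inf_{G\in\mathcal M}\E(F-G),
\]
and the two sides agree exactly when $F\in\mathcal M$.
\end{theorem}

\subsection{Main steps of the proof}
Write $F=\mean F+f+\bar f$ with $f$ holomorphic and $f(0)=0$. The dilations
$f(rz)$, $0\leq r\leq1$, join $0$ to $f$, but they do not preserve the
zero-moment condition. We restore it by replacing the linear part of $f(rz)$
with the linear function that minimizes the exponential integral. Call the
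result $g$, and let $h=e^g/\norm{e^g}_2$.

Since the linear part is chosen by minimization, changing it has no first-order
effect. The logarithm of the exponential integral therefore grows at a rate of
at most $(2/r)\ip h{Rh}$, where $R$ is the radial derivative. Since $\abs h^2$
has zero first moment, this rate is smaller than the rate of growth of the
right side of \eqref{eq:main}, even with the degree-one energy left out. Thus
the deficit starts from zero and increases, and Theorem~\ref{thm:main} follows
as $r\uparrow1$. In this argument Theorem~A serves only to ensure that
$e^F\in L^2$, and even this use can be avoided (Remark~\ref{rem:higher}).

The new step is this monotonicity, Proposition~\ref{prop:monotone}. The moment
estimate in Lemma~\ref{lem:moment} and its pairing with the chain rule come
from \cite[Section~4]{ChenLu}, where they are applied to critical points; see
also \cite{LiSun}. We prove the estimate in full, by a condensed form of the
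argument of Chen and Lu. We also borrow their test functions for sharpness.
The use of $Re^g=e^gRg$ with the Cauchy--Schwarz inequality goes back to
Lebedev and Milin \cite[Chapter~5]{Duren}, and imposing moments by exponential
tilting is classical \cite{Csiszar}. Proofs of sharp inequalities by
monotonicity along a flow are familiar from \cite{BE,CCL}. A different flow
preserving the first moment is studied in \cite{GKSV}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:radial} bounds
$\ip h{Rh}$, and Section~\ref{sec:monotone} turns this bound into the
monotonicity of the deficit. Theorems~\ref{thm:main} and~\ref{thm:stability}
are proved in Sections~\ref{sec:proof} and~\ref{sec:stability}.

\section{Preliminaries}\label{sec:prelim}
In this section, we describe the energy space and derive two formulas for
coordinate multiplication on the Hardy space.

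\subsection{Spherical harmonics and the energy space}\label{sec:energy}
We write $\ip uv=\int\bar uv\dd$ and $\norm u=\ip uu^{1/2}$. Let $\Hc_k$ be the
space of homogeneous holomorphic polynomials of degree $k$ on $\C^N$, and let
$\Pi_k$ be the orthogonal projection of $L^2(\sigma)$ onto $\Hc_k$. The
monomials are orthogonal, and
\begin{equation}\label{eq:monomials}
\norm{z^\gamma}^2=\frac{n!\,\gamma!}{(n+\abs\gamma)!};
\end{equation}
see \cite[Section~1.4]{Rudin}. By the multinomial theorem, $\Pi_k$ has the
kernel $d_k(\zeta\cdot\bar\eta)^k$, where $d_k=\binom{k+n}n$. The Hardy space
is the Hilbert sum $H^2=\bigoplus_{k\geq0}\Hc_k$. The homogeneous expansion of
each of its elements converges locally uniformly in the open unit ball.

A real CR-pluriharmonic function in $L^2$ is a function of the form
\begin{equation}\label{eq:expansion}
F=\mean F+f+\bar f,\qquad f=\sum_{k\geq1}f_k\in H^2,\qquad f_k\in\Hc_k.
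\end{equation}
The operator $A'_Q$ multiplies $f_k$ and $\bar f_k$ by
$k(k+1)\cdots(k+n)=n!\,kd_k$. Hence
\begin{equation}\label{eq:energy}
\frac1{4(n+1)!}\E(F)=\frac1{2N}\sum_{k\geq1}kd_k\norm{f_k}^2,
\end{equation}
and $\Dn$ consists of the functions \eqref{eq:expansion} for which this sum is
finite.

\subsection{Hardy-space formulas}
For a word $w=(j_1,\ldots,j_k)$ of length $\abs w=k$ in the letters
$1,\ldots,N$, let $z_w=z_{j_1}\cdots z_{j_k}$, and let $S_w$ be multiplication
by $z_w$ on $H^2$. Since
$(\zeta\cdot\bar\eta)^k=\sum_{\abs w=k}\zeta_w\bar\eta_w$, we have
\begin{equation}\label{eq:projection}
\norm{\Pi_k\rho}^2=d_k\sum_{\abs w=k}\abs{\ip{z_w}\rho}^2,
\qquad\rho\in L^2(\sigma).
\end{equation}
Let $R=\sum_jz_j\partial_{z_j}$, and define the radial energy of $u\in H^2$ by
$\Rcal(u)=\sum_kk\norm{\Pi_ku}^2$. It equals $\ip u{Ru}$ when $u$ is
holomorphic near the closed ball.

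By \eqref{eq:monomials}, $S_j^*=(k+n)^{-1}\partial_{z_j}$ on $\Hc_k$, so
$\sum_jS_jS_j^*=k/(k+n)$ there. As $n\geq1$, it follows that
\begin{equation}\label{eq:contraction}
\sum_j\norm{S_j^*u}^2=\sum_k\frac k{k+n}\norm{\Pi_ku}^2<\norm u^2,
\qquad 0\neq u\in H^2.
\end{equation}
Since $S_j^*$ lowers the degree by one and $N+(k-1)=k+n$, we also have
\[
\Rcal(u)=\sum_j\bigl(N\norm{S_j^*u}^2+\Rcal(S_j^*u)\bigr).
\]
Iterating this identity and discarding the nonnegative remainder gives
\begin{equation}\label{eq:iteration}
\Rcal(u)\geq N\sum_{\abs w\geq1}\norm{S_w^*u}^2.
\end{equation}

\section{The radial energy under the zero-moment constraint}\label{sec:radial}
In this section, we bound the radial energy of a centered exponential. The
factor two in Theorem~\ref{thm:main} arises in the following lemma, where the
zero-moment condition lets us count every higher moment twice.

\begin{lemma}\label{lem:moment}
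Let $h\in H^2$ satisfy $\norm h=1$, $0<\Rcal(h)<\infty$, and $\ip{z_jh}h=0$
for $1\leq j\leq N$. Put $s_k=\sum_{\abs w=k}\abs{\ip{z_wh}h}^2$. Then
\[
2N\sum_{k\geq2}s_k<\Rcal(h).
\]
\end{lemma}

\begin{proof}
Given $u\in H^2$, let $v=u-\ip hu\,h$. Since $z_jh\perp h$, we have
$\abs{\ip{z_jh}u}=\abs{\ip h{S_j^*v}}\leq\norm{S_j^*v}$. Thus
\eqref{eq:contraction} gives the Bessel-type inequality
\begin{equation}\label{eq:bessel}
\abs{\ip hu}^2+\sum_j\abs{\ip{z_jh}u}^2
\leq\abs{\ip hu}^2+\norm v^2=\norm u^2,
\end{equation}
which is strict if $v\neq0$. Taking $u=S_w^*h$ and summing over $\abs w=k$, we
obtain
\[
s_k+s_{k+1}\leq\sum_{\abs w=k}\norm{S_w^*h}^2.
\]
This is strict for $k=1$. Indeed, each $S_j^*h$ is orthogonal to $h$, and one
of them is nonzero by \eqref{eq:contraction}, because $h$ is not constant. Now
sum over $k\geq1$ and use $s_1=0$ and \eqref{eq:iteration}.
\end{proof}

We next apply the lemma to an exponential.

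\begin{proposition}\label{prop:radial}
Let $g=\sum_kg_k$, $g_k\in\Hc_k$, be nonconstant and holomorphic near the
closed ball. Suppose that $\rho=\abs{e^g}^2/\norm{e^g}^2$ satisfies
$\int\zeta\rho\dd=0$. Then $\int\rho\,Rg\dd$ is real, and
\[
\int\rho\,Rg\dd<\frac1{2N}\sum_{k\geq2}k^2d_k\norm{g_k}^2.
\]
\end{proposition}

\begin{proof}
The function $h=e^g/\norm{e^g}$ satisfies the hypotheses of
Lemma~\ref{lem:moment}. By \eqref{eq:projection},
$\norm{\Pi_k\rho}^2=d_ks_k$, and in particular $\Pi_1\rho=0$. Since $Rh=hRg$,
\[
0<\Rcal(h)=\int\rho\,Rg\dd=\sum_{k\geq2}k\ip{\Pi_k\rho}{g_k}.
\]
Hence the finite number $B=\sum_{k\geq2}k^2d_k\norm{g_k}^2$ is positive. The
Cauchy--Schwarz inequality and Lemma~\ref{lem:moment} give
\[
\Rcal(h)^2\leq B\sum_{k\geq2}s_k<\frac B{2N}\Rcal(h).
\]
It remains to divide by $\Rcal(h)$.
\end{proof}

\section{Monotonicity of the deficit along centered dilations}
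\label{sec:monotone}
In this section, we interpret Proposition~\ref{prop:radial} as a comparison of
two derivatives. Fix $f=\sum_{k\geq1}f_k\in H^2$. For $0\leq r<1$ and
$p\in\Hc_1$, define
\[
g_{r,p}=p+\sum_{k\geq2}r^kf_k,\qquad
\Phi(r,p)=\log\int e^{2\Rea g_{r,p}}\dd.
\]
Since $g_{r,p}(z)=p(z)+(f-f_1)(rz)$, this function is holomorphic near the
closed ball, and $\Phi$ is smooth. The two quantities to be compared are
\[
\psi(r)=\inf_{p\in\Hc_1}\Phi(r,p),\qquad
E(r)=\frac1{2N}\sum_{k\geq2}kd_kr^{2k}\norm{f_k}^2.
\]

\begin{proposition}\label{prop:monotone}
The deficit $\delta=E-\psi$ is continuous on $[0,1)$, and $\delta(0)=0$. If
$f\neq f_1$, then $\delta$ is strictly increasing. If $f=f_1$, then
$\delta\equiv0$.
\end{proposition}

\begin{proof}
The powers of $p\in\Hc_1$ are mutually orthogonal, so
\begin{equation}\label{eq:coercive}
\Phi(0,p)=\log\norm{e^p}^2\geq\log\bigl(1+\norm p^2\bigr).
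\end{equation}
Moreover, $\abs{\Phi(r,p)-\Phi(s,p)}\leq2\norm{g_{r,0}-g_{s,0}}_\infty$ for
every $p$. Therefore $\psi(0)=0$, the function $\psi$ is continuous, and the
infimum over the finite-dimensional space $\Hc_1$ is attained. If $f=f_1$, then
$\psi$ and $E$ vanish identically. Assume now that $f\neq f_1$.

Fix $0<r<1$, and choose $p$ with $\Phi(r,p)=\psi(r)$. Put $g=g_{r,p}$ and
$\rho=\abs{e^g}^2/\norm{e^g}^2$. Differentiating in $p$ at the minimum gives
$\Rea\int q\rho\dd=0$ for all $q\in\Hc_1$, that is, $\int\zeta\rho\dd=0$. Next
we differentiate in $r$ with $p$ held fixed. Since
$r\partial_rg_{r,p}=Rg-p$ and $\int p\rho\dd=0$,
Proposition~\ref{prop:radial} gives
\[
\partial_r\Phi(r,p)=\frac2r\int\rho\,Rg\dd
<\frac1{Nr}\sum_{k\geq2}k^2d_kr^{2k}\norm{f_k}^2=E'(r).
\]
Consequently, for all $s>r$ close enough to $r$,
\[
\delta(s)\geq E(s)-\Phi(s,p)>E(r)-\Phi(r,p)=\delta(r).
\]
On any interval $[a,b]\subset(0,1)$, the continuous function $\delta$ can thus
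attain its maximum only at $b$. It is therefore strictly increasing on $(0,1)$,
and by continuity on $[0,1)$.
\end{proof}

\section{Proof of the Moser--Onofri inequality under zero-moment constraints}
\label{sec:proof}
In this section, we let $r\uparrow1$ to obtain the inequality and its equality
cases. We then check that the coefficient is optimal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F\in\Lzero$. After subtracting a constant, we have $F=2\Rea f$ with $f$ as
in \eqref{eq:expansion}. The probability density $\rho_F=e^F/Z(F)$ belongs to
$L^2$ by Theorem~A applied to $2F$, and it is orthogonal to $\Hc_1$. For every
$p\in\Hc_1$, Jensen's inequality gives
\begin{align*}
\Phi(r,p)-\log Z(F)
&=\log\int e^{2\Rea(g_{r,p}-f)}\rho_F\dd
\geq2\Rea\int(g_{r,p}-f)\rho_F\dd\\
&\geq-2\norm{\rho_F}\Bigl(\sum_{k\geq2}(1-r^k)^2\norm{f_k}^2\Bigr)^{1/2}.
\end{align*}
The last expression does not depend on $p$ and tends to zero as $r\uparrow1$.
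Hence $\log Z(F)\leq\liminf_{r\uparrow1}\psi(r)$. By
Proposition~\ref{prop:monotone}, $\psi(r)\leq E(r)-\delta(1/2)$ for
$r\geq1/2$, and so
\begin{equation}\label{eq:refined}
\log Z(F)-\mean F\leq\frac1{2N}\sum_{k\geq2}kd_k\norm{f_k}^2-\delta(1/2).
\end{equation}
In view of \eqref{eq:energy} and $d_1=N$, this says that
\[
\J_{1/2}(F)\geq\tfrac12\norm{f_1}^2+\delta(1/2).
\]
By Proposition~\ref{prop:monotone}, the right side is nonnegative, and it
vanishes only if $f=f_1=0$. Thus \eqref{eq:main} holds, and it is strict for
nonconstant $F$. Constants belong to $\Lzero$ and make both sides zero.

We turn to sharpness. For $0<t<1$, let $L=-\log(1-t^2)$ and
\[
F_t(\zeta)=-2N\log\abs{1-t^2\zeta_1^2}
=2\Rea\sum_{j\geq1}\frac{Nt^{2j}}j\zeta_1^{2j}.
\]
Since $d_k\norm{z_1^k}^2=1$, formula \eqref{eq:energy} gives
\[
\frac1{4(n+1)!}\E(F_t)=N\sum_{j\geq1}\frac{t^{4j}}j\leq NL.
\]
The function $F_t$ is even, so $F_t\in\Lzero$. From $\abs{1+t\zeta_1}\leq2$ and
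$(1-tz_1)^{-N}=\sum_kd_kt^kz_1^k$, we get
\[
Z(F_t)\geq4^{-N}\norm{(1-tz_1)^{-N}}^2
=4^{-N}\sum_{k\geq0}d_kt^{2k}=4^{-N}e^{NL}.
\]
Hence, for $0\leq\alpha<1/2$, we have
$\J_\alpha(F_t)\leq(2\alpha-1)NL+N\log4\to-\infty$ as $t\uparrow1$.
\end{proof}

\begin{remark}\label{rem:higher}
Let $m\geq1$ and $V_m=\Hc_1\oplus\cdots\oplus\Hc_m$. If $F\in\Dn$ and $e^F$ is
orthogonal to $V_m$, the same proof gives the inequality of Li and Sun
\cite{LiSun},
\begin{equation}\label{eq:higher}
\log Z(F)-\mean F\leq\frac1{(m+1)N}\sum_{k>m}kd_k\norm{f_k}^2.
\end{equation}
Indeed, suppose in Lemma~\ref{lem:moment} that $s_1=\cdots=s_m=0$. Then
\eqref{eq:bessel} extends to
$\sum_{\abs w\leq i}\abs{\ip{z_wh}u}^2\leq\norm u^2$ for $0\leq i\leq m$, where
the empty word is included. The case $i=0$ is the Cauchy--Schwarz inequality,
and the induction step is
\[
\sum_{1\leq\abs w\leq i}\abs{\ip{z_wh}u}^2
=\sum_j\sum_{\abs w\leq i-1}\abs{\ip{z_wh}{S_j^*v}}^2
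\leq\sum_j\norm{S_j^*v}^2\leq\norm v^2,
\]
again with strict inequality if $v\neq0$. Each $s_k$ with $k>m$ is now counted
$m+1$ times. In the rest of the argument, replace the factor $2N$ by $(m+1)N$,
the range $k\geq2$ by $k>m$, the space $\Hc_1$ by $V_m$, and $f_1$ by
$f_1+\cdots+f_m$. We then have $r\partial_rg_{r,p}=Rg-Rp$ with $Rp\in V_m$. In
place of \eqref{eq:coercive}, use
$\norm{e^p}^2\geq\max\{1,\int\abs{\Rea p}\dd\}$, which holds because $\Rea p$
has mean zero.

For $m=0$ there is no constraint and no minimization, and the same estimates in
nonstrict form give $\psi'\leq E'$. Integrating and applying Fatou's lemma as
$r\uparrow1$ yields \eqref{eq:higher} with $m=0$. This is the inequality of
Theorem~A, so the method itself supplies the integrability of $e^{2F}$ used
above.
\end{remark}

\section{Proof of the stability of the Moser--Onofri inequality}
\label{sec:stability}
In this section, we recall how Theorem~\ref{thm:stability} follows from
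Theorem~\ref{thm:main}. The deduction is that of \cite[Section~6]{ChenLu},
which follows Carlen \cite{Carlen}. It uses the center-of-mass lemma
\cite[Appendix~B]{FL}: for each probability density $\rho$ on $\Sph$, some
$\tau\in\Aut(\Sph)$ satisfies $\int\zeta\,(\rho\circ\tau)J_\tau\dd=0$.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
The map $V\mapsto V^\tau$ preserves $\J_1$ and $Z$, and hence the quadratic
functional $\J_1+\log Z$. Applying this to $tV$ and comparing the coefficients
of $t^2$ gives $\E(V\circ\tau)=\E(V)$ on $\Dn$.

Choose $\tau$ with $F^\tau\in\Lzero$, and put
$G=\log J_{\tau^{-1}}\in\mathcal M$. By the chain rule,
$F^\tau=(F-G)\circ\tau$. Therefore
\[
\J_1(F)=\J_1(F^\tau)=\J_{1/2}(F^\tau)+\frac1{4(n+1)!}\E(F-G),
\]
and the inequality follows from Theorem~\ref{thm:main}. Equality forces
$\J_{1/2}(F^\tau)=0$, so that $F-G$ is constant and $F\in\mathcal M$. For
$F\in\mathcal M$, both sides vanish by Theorem~A.
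\end{proof}

\end{document}
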